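\documentclass[onecolumn,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erfc}{erfc}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\deq}{\text{d.eq.}}
\newcommand{\Oh}{\mathcal{O}}
\newtheorem{result}{Result}
\allowdisplaybreaks

\begin{document}

\title{Existence, divergence and attraction of slow solutions to the nonlinear Gas-Piston equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A perfect gas held by a piston and coupled to a thermal reservoir is the simplest heat engine. Its response to slow driving has been described by formal expansions of linearized equations, whose convergence and attractivity were left open. In this paper we treat the full nonlinear equations. We prove that a dynamical equilibrium solution exists, and we expand it and its heat to all orders in the gas-piston mass ratio $\eps^2$, with rigorous remainders. For analytic protocols a suitable truncation has an exponentially small error. For generic trigonometric protocols, however, the coefficients grow like $(2n)!$ and the series diverge. The solution has a basin of attraction of size $\eps^{-2}$, and it attracts every state if the protocol is stretched enough. The order $\eps^{-2}$ is sharp: other slow protocols sustain bouncing motions that release a heat of order $\eps^{-2}$ per cycle.
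\end{abstract}

\maketitle

\section{Introduction}

A basic task of non-equilibrium thermodynamics is to predict the heat exchanged during a transformation of finite duration \cite{seifert}. Gases confined by pistons are the traditional testing ground. For the adiabatic piston there are rigorous results based on averaging \cite{sinai,wright}. For systems coupled to a reservoir there are slow-driving expansions of linear master equations, both classical \cite{mandal} and quantum \cite{cavina}. For a piston pushed against a gas that touches a thermal wall, Cerino, Puglisi and Vulpiani \cite{cpv} took the gas to be homogeneous and Maxwellian and obtained closed nonlinear equations for the piston position and the gas temperature. Their analytic work, there and in \cite{cpv2}, concerns linear approximations.

Chiuchi\`u and Gubbiotti \cite{cg} identified the gas-piston mass ratio $\eps^2$ as the only parameter of these equations. They applied the multiple scales method to the linearized system and singled out a \emph{dynamical equilibrium solution}, which follows the driving without transients. In \cite{gc}, the work closest to ours, they gave formal series to all orders for this solution and its heat, again for the linearized system. They left the radius of convergence undetermined, and they conjectured on numerical grounds that the solution attracts all others. We know of no later work on either question.

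In this paper we answer both questions, for the \emph{nonlinear} equations as well as for the linearized ones. The distinction matters, because linearization changes the heat at order $\eps^4$. We prove that the nonlinear series are asymptotic to an exact solution, uniformly in time, and that they can be exponentially accurate while having zero radius of convergence. The attraction conjecture is true for the linearized system. For the nonlinear system it is true on a region of size $\eps^{-2}$, and beyond that region it holds for some protocols and fails for others.

The main obstacle is that the piston oscillations are damped only on the time scale of the driving, so the usual theory of normally hyperbolic slow manifolds does not apply. We overcome it with an estimate on the action of the oscillations that is uniform up to velocities of order $1/\eps$. Several tools are borrowed. The corrector in that estimate is the standard one of averaging theory \cite{svm}. Iteration with Cauchy estimates goes back to Neishtadt and MacKay \cite{neishtadt,mackay,kw}. Potential theory was applied to divergence problems in \cite{perez}. The limit map of Section \ref{sec:bounce} is a variant of the bouncing ball map \cite{holmes}, and smooth approximations of impacts are studied in \cite{kloc}.

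Section \ref{sec:back} fixes the model and the notation. In Section \ref{sec:series} we derive the dynamical equilibrium solution, its heat and the growth of their coefficients. In Section \ref{sec:basin} we derive its basin of attraction. Section \ref{sec:disc} discusses the physical content and the limits of the results.

\section{Background}\label{sec:back}

Let $x>0$ be the piston position, $v=\ud x/\ud t$ its velocity, $T>0$ the gas temperature, $\Theta$ the external force and $\Omega$ the reservoir temperature, in the dimensionless units of \cite{cg,gc}. The protocol $(\Theta,\Omega)$ depends on the slow time $s=\eps t$, and primes denote $\ud/\ud s$. We set
\begin{equation}
\delta=\eps^2,\qquad u=\eps v=\delta x',\qquad \xi=\delta x,\qquad
\kappa=\sqrt{2/\pi},\qquad \gamma=2\kappa+2/\kappa .
\end{equation}
In the thermodynamic limit the equations of \cite{cpv} read\footnote{In eq.~(6b) of the arXiv version of \cite{gc} the $\erfc$ term is printed with the opposite sign. The sign used here follows from eq.~(1b) of that paper and agrees with its eq.~(9b).}
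\begin{equation}\label{eq:GP}
\delta x''=\frac{p(u,T)}{x}-\Theta,\qquad \delta xT'=h(u,T,\Omega),
\end{equation}
where
\begin{gather}
p=Tf(u/\sqrt T),\qquad h=-2up-\kappa\sqrt T\,(T-\Omega),\\
f(w)=(1+w^2)\erfc(w/\sqrt2)-\kappa we^{-w^2/2}=\kappa\int_w^\infty(z-w)^2e^{-z^2/2}\,\ud z .
\end{gather}
The integral shows that $f>0$, that $f'<0$, and that $wf(w)$ is bounded above. It also gives
\begin{equation}\label{eq:pbounds}
f(w)=1-2\kappa w+w^2+\Oh(w^3),\qquad p\le2(T+u^2),\qquad p\ge u^2\ \text{ for }u\le0 .
\end{equation}
With the energy $E=\Theta x+(v^2+T)/2$, the heat given to the reservoir is
\begin{equation}\label{eq:Q}
Q(s_1,s_2)=-\int_{s_1}^{s_2}\Theta x'\,\ud s-\frac12\Big[\delta x'^2+T\Big]_{s_1}^{s_2}
=\int_{s_1}^{s_2}\Theta'x\,\ud s-\big[E\big]_{s_1}^{s_2}.
\end{equation}
The instantaneous equilibrium is $x_0=\Omega/\Theta$, $T_0=\Omega$. The system studied in \cite{gc} is the linearization
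\begin{equation}\label{eq:lin}
\delta x_0x''+\Theta x=T-2\kappa\delta\sqrt\Omega\,x',\qquad
\delta x_0T'=-2\delta\Omega x'-\kappa\sqrt\Omega\,(T-\Omega).
\end{equation}

We always assume that $\Theta$ and $\Omega$ are smooth on $\mathbb R$, that each derivative is bounded, and that
\[
0<\Theta_-\le\Theta\le\Theta_+,\qquad 0<\Omega_-\le\Omega\le\Omega_+ .
\]
The parameter $\eps$ is sufficiently small. The letters $c,C$ denote positive constants that may change from line to line. They, and the constants in $\Oh(\cdot)$, never depend on $\eps$.

The available energy
\begin{equation}
a=\frac{u^2}2+\delta(\Theta x-\Omega\ln x)+\frac\delta2(T-\Omega\ln T)
\end{equation}
obeys, by eq.~\eqref{eq:GP}, the exact balance
\begin{equation}\label{eq:avail}
a'=\delta\Theta'x-\delta\Omega'\ln(x\sqrt T)
-\frac1x\left[\Omega u\big(1-f(u/\sqrt T)\big)+\frac{\kappa(T-\Omega)^2}{2\sqrt T}\right].
\end{equation}
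The bracket is non-negative, so $a'\le C(a+C\delta)$. Bounded $a$ confines $(x,v,T)$ to a compact subset of the state space. Hence every solution exists for all later times. We measure the size of a state with the sets
\begin{equation}
B(K)=\big\{(x,v,T):\ v^2+x+|\ln x|+T\le K\eps^{-2}\big\}.
\end{equation}

\section{Derivation of the nonlinear dynamical equilibrium solution and of its heat}\label{sec:series}

\subsection{The series}

Insert $x=\sum x_n(s)\delta^n$ and $T=\sum T_n(s)\delta^n$ in eq.~\eqref{eq:GP}, and let $[\,\cdot\,]_n$ denote the coefficient of $\delta^n$. Our index $n$ corresponds to $2n$ in \cite{gc}. For $n\ge1$ we find
\begin{equation}\label{eq:rec}
\kappa\sqrt\Omega\,T_n=\big[h+\kappa\sqrt\Omega\,(T-\Omega)-\delta xT'\big]_n,\qquad
\Theta x_n=[p]_n-\sum_{i+j=n-1}x_ix_j''.
\end{equation}
The first right-hand side contains only coefficients of index less than $n$, and the second contains these and $T_n$. The recursion is therefore explicit. Its first step,
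\begin{equation}
T_1=-\frac{x_0\Omega'+2\Omega x_0'}{\kappa\sqrt\Omega},\qquad
x_1=\frac{T_1-2\kappa\sqrt\Omega\,x_0'-x_0x_0''}{\Theta},
\end{equation}
agrees with \cite{gc}. By eq.~\eqref{eq:Q} the coefficients of the heat $Q(0,s)$ are
\begin{equation}\label{eq:Qn}
Q_n(s)=-\int_0^s\Theta x_n'\,\ud s-\frac12\Big[T_n+\sum_{i+j=n-1}x_i'x_j'\Big]_0^s .
\end{equation}

\subsection{A stability estimate}\label{sec:stab}

To connect these series with true solutions we compare a solution of eq.~\eqref{eq:GP} with a \emph{reference}. By this we mean a pair $(\hat x,\hat T)$ such that, uniformly in $s$,
\begin{equation}
\hat x-x_0=\Oh(\delta),\qquad \hat T-\Omega=\Oh(\delta),\qquad \hat x',\ \hat x'',\ \hat T'=\Oh(1),
\end{equation}
and which satisfies eq.~\eqref{eq:GP} up to residuals of size at most $\rho\ge0$. Hats denote quantities evaluated on the reference.

We introduce a time $\sigma$, with dots for $\ud/\ud\sigma$, and relative variables:
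\begin{equation}
\ud\sigma=\frac{\sqrt\Omega}{\eps\hat x}\,\ud s,\qquad x=\hat xX,\qquad W=\dot X,\qquad T=\hat T+\eps\Omega\zeta .
\end{equation}
Then $u=\hat uX+\eps\sqrt\Omega\,W$, and substitution gives
\begin{subequations}\label{eq:rel}
\begin{align}
\dot W&=\frac{p-\hat p}{\Omega X}+\frac{\hat p}{\Omega}\Big(\frac1X-1\Big)
-\frac{\delta\hat x\hat x''}{\Omega}(X-1)+\eps\lambda W+\Oh(\rho),\\
\delta\Omega^{3/2}X\dot\zeta&=h-\hat h-\delta\hat x\hat T'(X-1)-\eps^3\hat x\Omega'X\zeta+\Oh(\rho).
\end{align}
\end{subequations}
Here $\eps\lambda=-\frac{\ud}{\ud\sigma}\ln(\hat x\sqrt\Omega)$, so that $\lambda=\Oh(1)$ and $\dot\lambda=\Oh(\eps)$. Define
\begin{equation}
q=\operatorname{sgn}(X-1)\sqrt{2(X-1-\ln X)},\qquad r=\sqrt{q^2+W^2},\qquad
\chi=\zeta+\frac{2W}\kappa,\qquad d=r+|\chi| .
\end{equation}
The quantity $d$ is our distance from the reference. Note that $|X-1|\le Cr(1+r)$.

We consider an interval of time on which
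\begin{equation}\label{eq:window}
d>0,\qquad \rho\le\delta d,\qquad \eps(1+d)\le\eta,
\end{equation}
where $\eta$ is small. Until $\eta$ is fixed below, constants do not depend on it. On this interval $u-\hat u=\eps\sqrt\Omega\,W+\Oh(\eps\eta r)$, and Taylor's formula gives
\[
p-\hat p=\eps\Omega(\zeta-2\kappa W)+\Oh(\eps\eta d),\qquad
h-\hat h=-\eps\Omega^{3/2}\kappa\chi+\Oh(\eps\eta d).
\]
We also have $\eps|X-1|\le C\eta r$ and $\delta(1+X)\le C\eta^2$. Hence eq.~\eqref{eq:rel} becomes
\begin{subequations}\label{eq:nf}
\begin{align}
\dot W&=\frac1X-1+\eps\frac{\chi-\gamma W}{X}+\eps\lambda W+\Oh(\eps\eta d)\Big(1+\frac1X\Big),\label{eq:nfW}\\
\eps X\dot\chi&=-\kappa\chi+\Oh(\eta d).\label{eq:nfchi}
\end{align}
\end{subequations}
For the second line we used $\eps X\dot W=\Oh(\eta d)$, which follows from the first. Since $r\dot r=W(\dot W-1/X+1)$, we also get $\eps X|\dot r|\le C\eta^2d$.

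\emph{The thermal variable.} Consider the cone $|\chi|\le\Lambda\eta r$, where $\Lambda$ is a large constant and $\Lambda\eta\le1$. On its boundary and outside it, $d\le2|\chi|/(\Lambda\eta)$. For $\Lambda$ large we thus have there
\[
\eps X\frac{\ud|\chi|}{\ud\sigma}\le-\frac\kappa2|\chi|,\qquad
\eps X\Lambda\eta|\dot r|\le C\eta^2|\chi| .
\]
For small $\eta$ the cone is therefore forward invariant. Before the solution enters it, $|\chi|$ decays at a rate of at least $\kappa/(2\eps X)\ge c\eps/\eta^2\ge\eps\gamma$. Thus
\begin{equation}\label{eq:outside}
d(\sigma)\le\frac{2}{\Lambda\eta}\,e^{-\eps\gamma(\sigma-\sigma_0)}d(\sigma_0)\qquad\text{outside the cone}.
\end{equation}
Inside the cone $d\le 2r$, and the $\chi$ term of eq.~\eqref{eq:nfW} is absorbed in the error.

\emph{The oscillations.} Let $D_0$ be the derivative along the unperturbed flow $\dot X=W$, $\dot W=1/X-1$. The function $g(q)=\ud X/\ud q=qX/(X-1)$ is smooth and positive, with
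\[
\frac{\ud g}{\ud q}=\frac{X}{X-1}\Big(1-\frac{q^2}{(X-1)^2}\Big).
\]
This derivative tends to $0$ as $X\to0$ and to $1$ as $X\to\infty$. It is therefore bounded, and $g\ge c(1+q)$ for $q\ge0$. With $q=r\cos\varphi$ and $W=-r\sin\varphi$, the flow is $D_0r=0$, $D_0\varphi=1/g$. Its period, its action and the mean of $W^2$ are
\[
\Pi(r)=\int_0^{2\pi}g(r\cos\varphi)\,\ud\varphi,\qquad
J(r)=\oint W\,\ud X=\int_0^r\Pi(z)z\,\ud z,\qquad m(r)=\frac J\Pi .
\]
The bounds on $g$ show that $\Pi$, $J$ and $m$ are comparable to $1+r$, $r^2(1+r)$ and $r^2$, respectively. They also give $|\partial_r\Pi|\le C$ and $|\partial_rm|\le Cr$. Consequently
\[
G=\int_0^\varphi(r^2\sin^2\psi-m)\,g(r\cos\psi)\,\ud\psi
\]
is periodic in $\varphi$, solves $D_0G=W^2-m$, and satisfies $|G|+r|\partial_WG|\le Cr^2(1+r)$.

The friction term can be averaged exactly, because $W^2/X=W^2+D_0(W^3/3)$. Indeed, the function
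\[
\Phi=\frac{(\lambda-\gamma)G-\gamma W^3/3}{m}
\]
satisfies
\[
D_0\Phi=\frac{\lambda W^2-\gamma W^2/X}{m}-(\lambda-\gamma),\qquad
|\Phi|+r|\partial_W\Phi|\le C(1+r).
\]
Along the true solution, inside the cone, eq.~\eqref{eq:nfW} gives
\[
\frac{\ud\ln J}{\ud\sigma}=\frac{r\dot r}m=\eps D_0\Phi+\eps(\lambda-\gamma)+\Oh(\eps\eta)\Big(1+\frac1X\Big),\qquad
\dot\Phi=D_0\Phi+\Oh(\eta)\Big(1+\frac1X\Big).
\]
For the action in the original units, $I=\hat x\sqrt\Omega\,J$, it follows that
\[
\frac{\ud}{\ud\sigma}(\ln I-\eps\Phi)=-\eps\gamma+\Oh(\eps\eta)\Big(1+\frac1X\Big).
\]
The factor $1/X$ can be exponentially large, but its integral is controlled. Eq.~\eqref{eq:nfW} gives $1/X\le2\dot W+4$, and $|W|\le\eta/\eps$. Since also $\eps\Phi=\Oh(\eta)$, integration yields
\begin{equation}\label{eq:action}
\Big|\ln\frac{I(\sigma)}{I(\sigma_1)}+\eps\gamma(\sigma-\sigma_1)\Big|\le C\eta\big(1+\eps(\sigma-\sigma_1)\big).
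\end{equation}

We now fix $\eta$ so small that $C\eta\le\gamma/2$. As $J$ is comparable to $r^2(1+r)$, eq.~\eqref{eq:action} implies $r(\sigma)\le Ce^{-\eps\gamma(\sigma-\sigma_1)/6}r(\sigma_1)$. Combining this with eq.~\eqref{eq:outside}, we obtain constants $C,\mu>0$ such that
\begin{equation}\label{eq:stab}
d(s)\le Ce^{-\mu(s-s_0)}d(s_0)
\end{equation}
on every interval $[s_0,s]$ on which eq.~\eqref{eq:window} holds.

\subsection{Existence and remainders}\label{sec:rem}

Take a reference with $\rho=\Oh(\delta^2)$, and a solution that starts on it at time $-j$. Whenever $d$ exceeds $\rho/\delta$, we apply eq.~\eqref{eq:stab} from the last time at which $d=\rho/\delta$. This gives $d\le C\rho/\delta$ at all later times. A subsequence of these solutions converges as $j\to\infty$ to a solution defined on all of $\mathbb R$, with
\begin{equation}\label{eq:shadow}
|x-\hat x|+|x'-\hat x'|+|T-\hat T|\le C\rho\,\eps^{-3}.
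\end{equation}

The partial sum $S_N=\sum_{n\le N}(x_n,T_n)\delta^n$ is a reference with $\rho=\Oh(\delta^{N+1})$. We denote by $(x_\deq,T_\deq)$ the solution obtained from $S_1$. Since $d=\Oh(\delta)$, this solution has $x-x_0$, $T-\Omega$ and $u$ of order $\delta$. Eq.~\eqref{eq:GP} then bounds $x''$ and $T'$, so it is itself a reference, with $\rho=0$.

The solution obtained from any other reference stays at distance $d=\Oh(\eps)$ from this one for all $s$. Letting $s_0\to-\infty$ in eq.~\eqref{eq:stab} shows that the two coincide. Thus eq.~\eqref{eq:shadow} always refers to the same solution. Applied to $S_{N+2}$, it shows that $S_N$ has an error $\Oh(\delta^{N+1})$.

For analytic protocols we can let $N$ grow. Write $Z=(x,T)$ and $\mathcal DZ=(x',x'',T')$. Work on a closed complex disc on which $\Theta$ and $\Omega$ are holomorphic and non-zero. For small $z=(z_1,z_2,z_3)$, the implicit function theorem solves
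\[
(\Theta+z_2)x=p(z_1,T),\qquad z_3x=h(z_1,T,\Omega)
\]
in the form $Z=\mathcal F(s,z)$, with $\mathcal F$ holomorphic and $\mathcal F(s,0)=Z_0=(x_0,\Omega)$. Eq.~\eqref{eq:GP} becomes $Z=\mathcal F(s,\delta\mathcal DZ)$. We iterate it from $Z^{(0)}=Z_0$, with complex $\delta$.

Let $\|\cdot\|_j$, for $0\le j\le N$, be the supremum norms on concentric discs that shrink in $N$ equal steps from $3/4$ to $1/2$ of the original radius. Cauchy's estimate gives $\|\mathcal DY\|_j\le CN^2\|Y\|_{j-1}$. For a small constant $b$ and $|\delta|\le b/N^2$, induction gives
\begin{equation}\label{eq:iter}
\|Z^{(j+1)}-Z^{(j)}\|_j\le C|\delta|2^{-j},\qquad 0\le j\le N .
\end{equation}
The same induction keeps the arguments $\delta\mathcal DZ^{(j)}$ of order $|\delta|$, inside the domain of $\mathcal F$.

Each iteration fixes one more Taylor coefficient in $\delta$, so $Z^{(N)}$ agrees with the formal series through $\delta^N$. Cauchy's estimate in $\delta$ yields, on the smallest disc,
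\begin{equation}\label{eq:upper}
|x_N|+|T_N|\le C(N^2/b)^N\le C^{N+1}(2N)! .
\end{equation}
For $|\delta|\le b/(2N^2)$ it also yields $Z^{(N)}-S_N=\Oh(2^{-N})$, and $\delta^n(x_n,T_n)=\Oh(2^{-n})$ for $n\le N$. These bounds pass to $s$-derivatives on a slightly smaller disc.

If the protocol is bounded and holomorphic in a strip around $\mathbb R$, all of this is uniform along the real axis. By eq.~\eqref{eq:iter}, $Z^{(N)}$ is then a reference with $\rho=\Oh(2^{-N})$. We take $N=\lfloor\sqrt{b/2}/\eps\rfloor$ and apply eq.~\eqref{eq:shadow}. In the heat, the products $\delta^{i+j+1}x_i'x_j'$ with $i,j\le N\le i+j$ add only $\Oh(N2^{-N})$. We have proved the following.

\begin{result}\label{res:exist}
For small $\eps$, eq.~\eqref{eq:GP} has a solution $(x_\deq,T_\deq)$ on $\mathbb R$ such that, for every $N$ and all $s$,
\[
\big|(x_\deq,T_\deq)-S_N\big|\le C_N\eps^{2N+2},\qquad
\Big|Q_\deq(0,s)-\sum_{n\le N}Q_n(s)\eps^{2n}\Big|\le C_N\eps^{2N+2}(1+|s|).
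\]
If the protocol is bounded and holomorphic in a strip around $\mathbb R$, there is $c_0>0$ such that for $N=\lfloor c_0/\eps\rfloor$ both bounds hold with $Ce^{-c/\eps}$ in place of $C_N\eps^{2N+2}$.
\end{result}

\subsection{Divergence}

Suppose now that $\Theta$ and $\Omega$ are entire, and that $\Theta$ has a complex zero $s_*$ with $\Omega_*=\Omega(s_*)\ne0$. Put $z=s-s_*$, and write $\Theta=\Theta_*z^k(1+\Oh(z))$, $M=2k+2$ and $k_n=k+nM$. We claim that
\begin{equation}\label{eq:pole}
x_n=\frac{\Omega_*}{\Theta_*}\Big(-\frac{\Omega_*}{\Theta_*^2}\Big)^nb_n\,z^{-k_n}\big(1+\Oh(z)\big),\qquad
b_0=1,\qquad b_n=\sum_{i+j=n-1}b_ib_jk_j(k_j+1).
\end{equation}
We also claim that, for $n\ge1$, $T_n$ and $[p]_n$ have poles of order at most $nM-1$.

Assume both claims for indices less than $n$. For $1\le j\le n$, the coefficients of $\delta^j$ in $\delta x'$ and in $\delta xT'$ then have poles of order at most $jM-k-1$. By the second of eqs.~\eqref{eq:GP}, $T-\Omega$ and $p-\Omega$ are power series in $\delta x'$ and $\delta xT'$. These series have no constant term, and their coefficients are regular at $s_*$. This proves the claim on $T_n$ and $[p]_n$. In eq.~\eqref{eq:rec} the products $x_ix_j''$ have poles of order $nM$, so they dominate $[p]_n$. Their leading terms give eq.~\eqref{eq:pole}.

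All the $b_n$ are positive and $k_{n-1}\ge2n-1$. Therefore
\begin{equation}\label{eq:bn}
b_n\ge k_{n-1}(k_{n-1}+1)b_{n-1}\ge(2n)! .
\end{equation}

The heat flux is $Q'=-p\,x'/x-T'/2$. At order $\delta^n$, with $n\ge1$, its strongest pole has order $nM+1$ and comes only from $-\Omega\,(\ln x)'$. The leading coefficient has modulus $nM|\Omega_*|\,|\Omega_*/\Theta_*^2|^n\,l_n$, where
\[
\sum_{n\ge1}l_ny^n=\ln\sum_{n\ge0}b_ny^n=-\ln\Big(1-\sum_{j\ge0}b_jk_j(k_j+1)y^{j+1}\Big).
\]
Every term in the expansion of the last expression is positive. Hence $l_n\ge k_{n-1}(k_{n-1}+1)b_{n-1}\ge(2n)!$. By Cauchy's formula for Laurent coefficients, the maxima of $|x_n|$ and of $|Q_n'|$ on a fixed small circle around $s_*$ are at least $c^{n+1}(2n)!$.

We transfer these bounds to real times with the two-constants theorem \cite{ransford}, in the following form. Let $\mathcal U$ be a bounded plane domain and let $\mathcal E,\mathcal K\subset\mathcal U$ be compact, with $\mathcal E$ of positive capacity. Then there is $\alpha>0$ such that every holomorphic $F$ with $|F|\le1$ on $\mathcal U$ satisfies $\max_{\mathcal K}|F|\le(\max_{\mathcal E}|F|)^\alpha$.

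Let $\mathcal E\subset\mathbb R$ be compact and of positive length, hence of positive capacity. Choose a bounded simply connected domain that contains $s_*$ and a real segment through $0$ and $\mathcal E$, but no other zero of $\Theta\Omega$. Remove $s_*$ and pass to the universal cover, which is conformally a disc. There $x_n$ and $Q_n$ are holomorphic. By eqs.~\eqref{eq:upper} and \eqref{eq:Qn} they are bounded by $C^{n+1}(2n)!$ on each compact set.

Let $\mathcal K$ be a compact neighbourhood of one turn of the lifted circle. The lower bound holds on $\mathcal K$ for $x_n$ and, by Cauchy's estimate, for $Q_n$. We apply the theorem to these functions divided by $C^{n+1}(2n)!$, on a relatively compact domain containing $\mathcal E$ and $\mathcal K$. The lower bound then holds on $\mathcal E$, with a smaller $c$.

In particular, for every integer $j$ the closed set of real $s$ such that $|x_n(s)|\le j^{n+1}$ for all $n$ has length zero. The same is true for $Q_n$.

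\begin{result}\label{res:div}
Let $\Theta$ and $\Omega$ be entire, and let $\Theta$ have a complex zero that is not a zero of $\Omega$. For every compact $\mathcal E\subset\mathbb R$ of positive length and all $n\ge1$, both $\max_{\mathcal E}|x_n|$ and $\max_{\mathcal E}|Q_n|$ lie between $c^{n+1}(2n)!$ and $C^{n+1}(2n)!$. For almost every $s$, the series for the position and for the heat have zero radius of convergence.
\end{result}

The hypothesis holds for generic trigonometric polynomials. It holds for the example of \cite{gc},
\begin{equation}\label{eq:example}
\Theta=1+\tfrac1{10}\cos s,\qquad \Omega=1+\tfrac1{10}\sin s,
\end{equation}
since $\Omega=1\pm i\sqrt{99}/10$ at the zeros of $\Theta$. For the linearized system \eqref{eq:lin} only the term $i=0$ is present in eq.~\eqref{eq:pole}, and eq.~\eqref{eq:bn} is unchanged. The same proof therefore shows that the position series of \cite{gc} diverges too.

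\section{Derivation of the basin of attraction}\label{sec:basin}

\subsection{Arbitrary protocols}\label{sec:layer}

We begin with the conjecture of \cite{gc}. Write the difference of two solutions of eq.~\eqref{eq:lin} as $(x_0q,\eps\Omega\zeta)$, define $\sigma$ and $\lambda$ with $\hat x=x_0$, and set $W=\dot q$. Substitution gives
\[
\dot W=-q+\eps(\chi-\gamma W)+\eps\lambda W+\Oh(\delta d),\qquad
\eps\dot\chi=-\kappa\chi+\Oh(\eps d),
\]
with no restriction on the amplitude. The argument of Section \ref{sec:stab} applies with $g=1$, with the weights $X$ replaced by $1$, and with $\Phi=(\lambda-\gamma)G/m$, which is now bounded. Thus eq.~\eqref{eq:stab} holds for all data. Including residuals as in Section \ref{sec:rem} produces a bounded solution whose asymptotic expansion is the formal series. For small $\eps$ this solution attracts all solutions of eq.~\eqref{eq:lin} exponentially, which proves the conjecture.

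For eq.~\eqref{eq:GP} we must first let the gas temperature relax. In the time $\tau$ defined by $\ud\tau=\ud s/\xi$ we have
\begin{equation}\label{eq:tau}
\frac{\ud T}{\ud\tau}=h,\qquad \frac{\ud\ln x}{\ud\tau}=u,\qquad
\frac{\ud(\delta E)}{\ud\tau}=\Theta'\xi^2-\frac{\delta\kappa}2\sqrt T(T-\Omega)\le C\big(|\Theta'|(\delta E)^2+\delta\big).
\end{equation}
Fix $K$ and $\tau_0$ with $K\tau_0\sup|\Theta'|$ small. For small $\eps$, eq.~\eqref{eq:tau} shows that a solution starting in $B(K)$ stays in $B(C_1K)$ during a $\tau$-interval of length $\tau_0$. The constant $C_1$ depends only on $\Theta_\pm$.

Since $wf(w)$ is bounded above, there is $T_->0$ such that $h\ge c\sqrt T$ for $T\le T_-$ and all $u$. By eq.~\eqref{eq:pbounds}, for each bound on $|u|$ there is $T_+\ge1$ such that $h\le-\kappa T^{3/2}/2$ for $T\ge T_+$. Now $T^{-1/2}$ is integrable at $0$ and $T^{-3/2}$ is integrable at infinity. So $T$ enters $[T_-,T_+]$ within a $\tau$-time that is bounded independently of its initial value and of $K$.

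For $K\le1$ we have, from then on,
\[
\frac{\ud}{\ud\tau}|T-\Omega|\le-c|T-\Omega|+C\sqrt K .
\]
By taking first $\tau_0$ large and then $K=c_*$ small, we make $|T-\Omega|$ as small as we wish at the end of the interval.

Use $(x_\deq,T_\deq)$ as the reference. In $B(C_1c_*)$ we have $\eps r\le C\sqrt{c_*}$. Hence $\eps(1+d)$ is as small as we wish at the end of the interval. By continuity and eq.~\eqref{eq:stab}, the bound $\eps(1+d)\le\eta$ then persists forever. The interval lasts $\Oh(1)$ in $s$. Returning to the original variables and using the second form of eq.~\eqref{eq:Q}, we obtain the following.

\begin{result}\label{res:basin}
There are $c_*,\mu,C>0$ such that, for small $\eps$, every solution that lies in $B(c_*)$ at a time $s_0$ satisfies
\[
|x-x_\deq|+\eps^{-1}|v-v_\deq|+|T-T_\deq|+|Q(s,s_2)-Q_\deq(s,s_2)|\le C\eps^{-2}e^{-\mu(s-s_0)}
\]
for all $s_2\ge s\ge s_0$. The constants and the threshold on $\eps$ depend only on $\Theta_\pm$, $\Omega_\pm$ and bounds on finitely many derivatives of the protocol.
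\end{result}

Letting $s_0\to-\infty$ shows that the dynamical equilibrium solution is the only solution that stays in $B(c_*)$ for all real $s$. In particular, it is periodic when the protocol is.

\subsection{Stretched protocols}

To see what happens outside $B(c_*)$, we fix a shape $(\theta,\omega)$ satisfying the assumptions of Section \ref{sec:back} and vary its duration:
\begin{equation}\label{eq:shape}
\Theta(s)=\theta(s/\ell),\qquad \Omega(s)=\omega(s/\ell).
\end{equation}
The factor $\ell$ is independent of $\eps$. For $\ell\ge1$ the constants of Result \ref{res:basin} are uniform in $\ell$. We show in two steps that for large $\ell$ every solution enters $B(c_*)$.

\emph{Entry into a fixed $B(K_0)$.} In this step the constants depend only on $\Theta_\pm$ and $\Omega_\pm$. Let $u_\pm=\max(\pm u,0)$ and $\nu=u+4\delta\sqrt T/\kappa$. Then
\[
\nu'=\frac1x\Big[p\Big(1-\frac{4u}{\kappa\sqrt T}\Big)-2(T-\Omega)\Big]-\Theta .
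\]
Where $\nu>0$ we have $u/\sqrt T>-4\delta/\kappa$, so the first term in the bracket is at most $2T$. There $\nu'\le2\Omega_+/x-\Theta_-$.

Set $\beta_1=(\Theta_++2)/\Theta_-$, $\beta_2=2\beta_1\Omega_++1$ and
\[
L_0=\frac{\beta_1}2\max(\nu,0)^2+\frac{u_-^2}2+(\Theta_++1)\xi-\beta_2\delta\ln x+\frac{\delta T}4 .
\]
This function is bounded below. Using $u_+\le\max(\nu,0)\le u_++C\delta\sqrt T$ and eq.~\eqref{eq:pbounds}, we find
\begin{equation}\label{eq:L0}
L_0'\le-|u|+\frac1x\Big[-u_++\beta_2u_--\frac{u_-p}2-\frac\kappa4T^{3/2}+C\sqrt T\Big]
\le-|u|+\frac{C-|u|-cT^{3/2}}x .
\end{equation}

Eventually $T\ge T_-$, and this inequality persists. Otherwise $h\ge c\sqrt T$ would force $\int^\infty\ud s/x<\infty$. Eq.~\eqref{eq:L0} would then give $\int^\infty|u|\,\ud s<\infty$, so $x$ would be bounded, a contradiction.

On compact subsets of $\{(u,T):T\ge T_-\}$ the function $p$ has a positive minimum. Since $u'=p/x-\Theta$, a large constant $\beta_3$ therefore gives
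\[
(L_0-\beta_3u)'\le C-|u|-c\,\frac{1+T^{3/2}}x .
\]
Next let $L_1=\xi\arctan(u/\sqrt\xi)$. Then
\[
L_1'\le\frac\pi2|u|+\frac{\xi^{3/2}}{\xi+u^2}\Big(\frac px-\Theta\Big)\le C|u|-c\sqrt\xi+\frac{2T^{3/2}}x .
\]
The last inequality uses eq.~\eqref{eq:pbounds} together with
\[
\frac{\xi^{3/2}}{\xi+u^2}\ge\sqrt\xi-\frac{|u|}2,\qquad
\frac T{\sqrt\xi}\le\sqrt\xi+\frac{T^{3/2}}\xi .
\]
For a small constant $\beta_4>0$, the function $L=L_0-\beta_3u+\beta_4L_1$ is bounded below and obeys
\[
L'\le C-c\Big[|u|+\sqrt\xi+\frac{1+T^{3/2}}x\Big].
\]
At some time the bracket is therefore at most $2C/c$. At that time $|u|$, $\xi$, $1/x$ and $\delta T$ are bounded by constants. So the state lies in $B(K_0)$, with $K_0$ independent of $\ell$, $\eps$ and the solution.

\emph{Descent from $B(K_0)$.} For large $\ell$, the argument following eq.~\eqref{eq:tau} brings $T$ into $[T_-,T_+]$ while the state stays in $B(C_1K_0)$. Put $\mathcal N=u^2+\delta(x+|\ln x|)$. For $T\in[T_-,T_+]$,
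\[
c_2\mathcal N-C\delta\le a\le C_2\mathcal N+C\delta,
\]
where $c_2$ and $C_2$ depend only on $\Theta_\pm$ and $\Omega_\pm$. Let $K_1=4(1+C_2/c_2)C_1K_0$. Enlarge $T_+$ so that $[T_-,T_+]$ is invariant as long as $\mathcal N\le K_1$.

In this region $c\le p\le C$, and eq.~\eqref{eq:avail} gives $a'\le-cu^2/x+C\mathcal N/\ell$. The function $Y=\delta u(x+\ln x)+u^3/\Theta_-$ satisfies $|Y|\le C\mathcal N$ and
\[
Y'=u^2+\frac{u^2}x+\Big[\delta(x+\ln x)+\frac{3u^2}{\Theta_-}\Big]\Big(\frac px-\Theta\Big)
\le C\frac{u^2}x-c\mathcal N+C\delta .
\]
Choose $\beta_5>0$ small, so that in particular $\beta_5|Y|\le c_2\mathcal N/2$, and then choose $\ell$ large. We obtain
\[
(a+\beta_5Y)'\le-c\mathcal N+C\delta .
\]
As long as $\mathcal N>2C\delta/c$, the function $a+\beta_5Y$ decreases at a rate of at least $C\delta$. This keeps $\mathcal N$ below $K_1$, and it cannot go on forever. Hence the solution reaches a state with $\mathcal N=\Oh(\delta)$ and $T\le T_+$, which lies in $B(c_*)$.

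\begin{result}\label{res:global}
For every shape $(\theta,\omega)$ there are $\ell_0,\eps_0>0$ such that, for all $\ell\ge\ell_0$ and $\eps\le\eps_0$, every solution of eq.~\eqref{eq:GP} converges exponentially to the dynamical equilibrium solution.
\end{result}

\subsection{Compressed protocols}\label{sec:bounce}

Now let $\theta$ and $\omega$ have period $1$. Write $\theta=\bar\theta+A_{\phi\phi}$, where $\phi=s/\ell$, $\bar\theta$ is the mean of $\theta$, and $A$ is periodic. Assume that $A$ has a non-degenerate local maximum at $\phi_*$, so that
\[
A_\phi(\phi_*)=0,\qquad 0<\theta(\phi_*)<\bar\theta .
\]
This holds for generic $\theta$, and for the shape of eq.~\eqref{eq:example}. We fix a small $\ell$ and then let $\eps\to0$, so the driving is still slow compared with the small oscillations of the piston.

\emph{One bounce.} On $\mathcal J=[\Omega_-/2,2\Omega_+]$, the function $h/\sqrt T$ at $u=0$ equals $-\kappa(T-\Omega)$. Hence there is $u_0>0$ with the following properties for $|u|\le u_0$. The interval $\mathcal J$ is invariant, $h$ has a single zero $\mathcal T(u,\Omega)$ in it, and $h=-\tilde h\,(T-\mathcal T)$ with $\tilde h\ge c$. Define
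\begin{equation}\label{eq:P}
P(u,\Omega)=p(u,\mathcal T)=\Omega-\gamma\sqrt\Omega\,u+\Oh(u^2),\qquad
\Psi(u,\Omega)=\int_0^u\frac{z\,\ud z}{P(z,\Omega)} .
\end{equation}
For small $V>0$, the equation $\Psi(R,\Omega)=\Psi(-V,\Omega)$ has a unique small positive root. This root is smooth up to $V=0$, and
\begin{equation}\label{eq:R}
R(V,\Omega)=V-\frac{2\gamma}{3\sqrt\Omega}V^2+\Oh(V^3).
\end{equation}

Suppose that at time $s_1$ the piston crosses $x=1/\eps$ with $u=-V$ and $T\in\mathcal J$. Here $V$ ranges over a fixed compact set of small positive numbers. Follow the solution until it returns to $x=1/\eps$, or $|u|$ reaches $u_0$, or a time $\sqrt\eps$ has passed.

Since $|u'|\le u'+2\Theta$, we have $\int|u'|\,\ud s\le C$. Moreover,
\[
|T-\mathcal T|'\le-c\,\frac{|T-\mathcal T|}\xi+C(|u'|+1),
\]
so $\int|T-\mathcal T|\,\ud s/\xi\le C$. Now
\[
(\Psi-\delta\ln x)'=\frac{\delta u}\xi\Big(\frac pP-1\Big)-\frac{\Theta u}P+\Omega'\partial_\Omega\Psi ,
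\]
and integration gives
\begin{equation}\label{eq:Psi}
\Psi(u,\Omega(s_1))=\Psi(-V,\Omega(s_1))+\delta\ln(\eps x)+\Oh(\sqrt\eps).
\end{equation}

As $\eps x\le1$, the speed never reaches $u_0$. In the layer $\eps\le x\le1/\eps$ the logarithmic term tends to zero, so $|u|\ge c$. The layer is thus crossed monotonically, in a time $\Oh(\eps)$. Below it $u'\ge c/\eps$, so the piston stays there only for a time $\Oh(\eps)$. It therefore returns to $x=1/\eps$ after a time $\Oh(\eps)$, with $u=R(V,\Omega(s_1))+\Oh(\sqrt\eps)$.

Between bounces $x\ge1/\eps$, and the motion is the free flight $\xi''=-\Theta+\Oh(\eps)$.

\emph{The limit map.} As $\eps\to0$, the map from one take-off to the next converges uniformly to a map of the take-off time and speed alone. Put $\xi=\ell^2y(\phi)$. The flight with phase $\phi_0$ and speed $U$ at take-off solves $y_{\phi\phi}=-\theta$, $y(\phi_0)=0$, $y_\phi(\phi_0)=U$. It lands at $\phi_1=\phi_0+\Delta$ with speed $V=-y_\phi(\phi_1)$, where $U$ and $V$ are now in units of $\ell$. Differentiating the landing condition gives
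\begin{equation}\label{eq:flight}
V\ud\phi_1=(\Delta\,\theta(\phi_0)-U)\,\ud\phi_0+\Delta\,\ud U,\qquad
\ud V=\theta(\phi_1)\,\ud\phi_1-\theta(\phi_0)\,\ud\phi_0-\ud U .
\end{equation}
The Jacobian determinant of the flight is therefore $U/V$. By eq.~\eqref{eq:R}, the next take-off speed is $U_1=V-\ell\beta V^2+\Oh(\ell^2)$, with $\beta=2\gamma/(3\sqrt{\omega(\phi_1)})$. The map $(\phi_0,U)\mapsto(\phi_1,U_1)$ is smooth in $\ell$ up to $\ell=0$.

For each integer $j\ge1$, the concave function
\[
y=\tfrac12\bar\theta(\phi-\phi_*)(\phi_*+j-\phi)+A(\phi_*)-A(\phi)
\]
is a flight with $\Delta=j$ and $U=V=j\bar\theta/2$. At $\ell=0$ it gives a fixed point of the map, modulo the shift of $\phi$ by $j$. By eq.~\eqref{eq:flight}, the linearization there has determinant $1$ and trace
\[
4\theta(\phi_*)/\bar\theta-2\in(-2,2).
\]
Its eigenvalues are not real. So the fixed point persists for small $\ell>0$, still with non-real eigenvalues. Since $U=U_1$ at the fixed point, their product is
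\[
\frac{U_1}V\,\partial_VU_1=1-3\ell\beta V+\Oh(\ell^2)<1 .
\]
The fixed point is thus a stable focus, and a small closed ellipse $\mathcal C$ around it is mapped into its own interior.

For small $\eps$ the true return map is continuous, because the crossings are transversal, and it sends $\mathcal C\times\mathcal J$ into itself. All solutions starting in this set bounce forever. Brouwer's theorem gives one of period $j\ell$. By eq.~\eqref{eq:Psi} it stays in $B(C)$. Over one period, eq.~\eqref{eq:Q} gives
\[
\delta Q=-\oint\Theta u\,\ud s\ \longrightarrow\ \frac{\ell^2}2(V^2-U^2)>0\qquad(\eps\to0).
\]

\begin{result}\label{res:bounce}
Let the shape be periodic, let $A$ have a non-degenerate local maximum, and let $j_0\ge1$. For every sufficiently small $\ell$, and then for all sufficiently small $\eps$, eq.~\eqref{eq:GP} has $j_0$ distinct bouncing solutions, with periods $\ell,2\ell,\dots,j_0\ell$. They stay in $B(C)$, with $C$ independent of $\eps$. The $j$th releases a heat $(q_j+o(1))\eps^{-2}$ per period, with $q_j>0$. An open set of initial states is not attracted by the dynamical equilibrium solution.
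\end{result}

The order $\eps^{-2}$ in Result \ref{res:basin} is therefore optimal, and the condition on $\ell$ in Result \ref{res:global} cannot be dropped.

\section{Discussion}\label{sec:disc}

The first consequence concerns the accuracy of the linearized theory. Take a time interval on which $\Omega=1$ and $x_0=1/\Theta$ has constant slope $b$. There the series has the form $x=Dx_0$, with $D$ and $T$ constant and $D=P(\delta bD,1)$. Expanding $h=0$ one order beyond eq.~\eqref{eq:P} gives
\[
\mathcal T=1-\frac{2u}\kappa+(\pi+4)u^2+\Oh(u^3),\qquad
P=1-\gamma u+(\pi+7)u^2+\Oh(u^3).
\]
The heat flux is therefore
\begin{equation}
Q'=-b\Theta\Big[1-\gamma b\eps^2+(\gamma^2+\pi+7)b^2\eps^4+\Oh(\eps^6)\Big].
\end{equation}
Eq.~\eqref{eq:lin} gives $P=1-\gamma u$ and misses the term $\pi+7\approx10.1$, which is comparable to $\gamma^2\approx16.8$. From order $\eps^4$ on, the nonlinear recursion \eqref{eq:rec} is needed.

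The second consequence concerns truncation. Under the hypothesis of Result \ref{res:div}, every term of the series has a maximum of at least $ce^{-C/\eps}$ on any fixed interval, because $(2n)!\,y^{2n}\ge e^{-1/y}$. Two consecutive partial sums cannot both be more accurate than this. The exponential accuracy in Result \ref{res:exist} is thus the best that the series can offer, up to the constant in the exponent.

The third consequence concerns transients, which the slow series does not contain. Once the gas temperature has relaxed into the cone of Section \ref{sec:stab}, and while $\eps(1+d)\le\eta$, eq.~\eqref{eq:action} reads
\begin{equation}
\ln\frac{I(s)}{I(s_1)}=-\gamma\int_{s_1}^s\frac{\Theta}{\sqrt\Omega}\,\ud s+\Oh(\eta)(1+s-s_1).
\end{equation}
For small oscillations and $\Omega=1$ this is the damping found in \cite{cg}. The same rate governs the action at all amplitudes $r\ll1/\eps$, although such oscillations are strongly anharmonic.

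The fourth consequence concerns cycles. For initial states in $B(c_*)$, the heat is given by the series to any fixed order after a slow time $\Oh(\ln(1/\eps))$. For stretched protocols it is eventually given by the series for every initial state. For compressed protocols, the same driving supports both a regime with heat of order one per cycle and regimes with heat of order $\eps^{-2}$. A small $\eps$ alone does not make the long-time thermodynamics independent of the initial state.

Some questions remain. We have not computed the thresholds on $\eps$ and $\ell$, so we do not know whether the particular protocol \eqref{eq:example} is globally attracting for the nonlinear system. Result \ref{res:div} concerns almost every final time, and it does not decide convergence for the heat over exactly one period. Finally, all our statements are about eq.~\eqref{eq:GP}. A bouncing piston moves at a finite fraction of the molecular speed, where the Maxwellian closure of \cite{cpv} is least secure. Whether these motions persist in the underlying particle system is open.

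\end{document}
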